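# Packing Short Cycles and Finding Light Minors in Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bentert et al. (SODA 2025) studied the problems of packing $k$ shortest cycles and of finding $k$ disjoint cycles of minimum total weight. Agrawal, Fomin, Golovach, Gupta, More, and Sharma recently proved that packing shortest cycles is W[1]-hard on subcubic graphs, and asked whether it is fixed-parameter tractable on $H$-minor-free graphs. We show that it is. Even the min-sum problem, vertex- or edge-disjoint, can be solved deterministically in time $2^{O(k)}n^{O(1)}$ on weighted $H$-minor-free graphs. Among classes closed under topological minors, excluding a minor is therefore the exact border of tractability.

Our main result goes beyond cycles. On weighted $H$-minor-free graphs, we give a randomized FPT algorithm that finds a minimum-weight subgraph containing a given planar graph as a minor. The algorithm applies to every CMSO property that is forced by a large grid minor.

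It rests on a weighted form of the grid theorem. If an $H$-minor-free graph has no light $g\times g$ grid minor, then one can sample a subgraph of treewidth $O(g^2\log^3 g)$ that contains any given light subgraph with probability at least $1/n$, however many edges that subgraph has.

## 1 Introduction

A large grid minor contains many disjoint cycles, and much of the theory of cycle packing builds on this fact. It stops being useful when the cycles have to be short. The cycles in a grid minor may be very heavy, while a cycle of small weight may have arbitrarily many edges.

Bentert et al. [4] studied two problems of this kind. Min-Sum Cycle Packing asks for $k$ disjoint cycles of minimum total weight. Its special case Shortest Cycle Packing asks for $k$ disjoint cycles whose weights all equal the girth. Each has a vertex-disjoint and an edge-disjoint version. They solved Shortest Cycle Packing on planar graphs in time $k^{O(k)}n^{O(1)}$ and asked whether Min-Sum Cycle Packing is FPT there. Agrawal et al. [1] improved the edge-disjoint planar algorithm to $2^{O(k)}n^{O(1)}$, proved Shortest Cycle Packing W[1]-hard on subcubic graphs, and asked whether it is FPT on $H$-minor-free graphs. Our first theorem answers both questions.

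**Theorem 1.** *For every fixed graph $H$, both versions of Min-Sum Cycle Packing, and hence of Shortest Cycle Packing, can be solved deterministically in time $2^{O(k)}n^{O(1)}$ on weighted $H$-minor-free graphs.*

A subcubic minor is also a topological minor. So a class that is closed under topological minors and excludes no minor contains all subcubic graphs. With the lower bound of [1], this gives a dichotomy.

**Corollary 1.1.** *Let $\mathcal G$ be a graph class closed under topological minors. If $\mathcal G$ excludes a minor, then all four problems are FPT on weighted graphs from $\mathcal G$. Otherwise all four are W[1]-hard on $\mathcal G$, even with unit weights.*

Our next theorem treats a much wider family of problems. Call a graph property *$g$-unavoidable* if every graph with a $g\times g$ grid minor has a subgraph with this property.

> **Lightest Unavoidable Subgraph**
>
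> *Input:* A graph $G$ with weights $w\colon E(G)\to\mathbb Z_{>0}$, an integer $g\ge2$, and a $\mathrm{CMSO}_2$ sentence $\varphi$ that defines a $g$-unavoidable property.
>
> *Task:* Find a minimum-weight subgraph of $G$ that satisfies $\varphi$, if there is one.

The following problems are special cases.

- **Lightest planar minor.** Given a planar graph $Q$, find a minimum-weight subgraph that contains $Q$ as a minor. One can take $g=O(|V(Q)|)$ [23]. When $Q$ consists of $k$ disjoint triangles, this is Min-Sum Cycle Packing.
- **Min-sum packing of planar minors.** Find $k$ disjoint models of a planar graph with minimum total weight, for example $k$ disjoint cycles with at least $p$ edges each.
- **Modularity constraints.** Find $k$ disjoint cycles of minimum total weight whose numbers of edges are all divisible by $m$. This property is unavoidable by a theorem of Thomassen [25].

**Theorem 2.** *For every fixed graph $H$, Lightest Unavoidable Subgraph on $H$-minor-free graphs has a randomized algorithm with running time $f(g,|\varphi|)\cdot n^{O(1)}$, for a computable function $f$. Any subgraph it returns satisfies $\varphi$. If a solution exists, it returns an optimal one with probability at least $1/2$.*

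We derive Theorem 2 from a structural statement.

**Theorem 3.** *For every fixed graph $H$ there is a randomized polynomial-time algorithm with the following guarantee. Given a weighted $H$-minor-free graph $G$, an integer $g\ge2$, and $W>0$, it outputs a spanning subgraph $G'$ of $G$ with a tree decomposition of width $O(g^2\log^3g)$. Suppose that every subgraph of $G$ with a $g\times g$ grid minor has weight at least $W/2$. Then every subgraph $S$ of $G$ with $w(S)\le W$ satisfies $\Pr[S\subseteq G']\ge 1/n$.*

A graph with a $g\times g$ grid minor has treewidth at least $g$. Thus, up to a polynomial loss in $g$, light grids are the only obstruction to covering light subgraphs by subgraphs of small treewidth.

Theorem 3 also applies to Diverse Shortest Cycle Coverage, introduced in [1]. There one seeks $k$ distinct shortest cycles, any two sharing edges of total weight at most $d$, whose union has maximum weight.

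**Corollary 1.2.** *On $H$-minor-free graphs, Diverse Shortest Cycle Coverage has a randomized FPT algorithm parameterized by $k+d$. Without the diversity constraint, it has one parameterized by $k$.*

### 1.1 Related Work

On general graphs, Min-Sum Cycle Packing is solvable in time $n^{O(k^6)}$ [4]. We borrow the first step of that algorithm, the greedy removal of very short cycles. The FPT algorithms of [1, 4] use a laminar family of shortest cycles in a plane embedding, which has no counterpart in our setting. The related Disjoint Shortest Paths problem is FPT on planar graphs [22]. We know of no earlier FPT algorithm for the lightest planar minor problem, even on planar graphs.

Low-treewidth pattern covering, due to Fomin et al. [13] and extended to $H$-minor-free graphs by Marx, Pilipczuk, and Pilipczuk [21], covers patterns with a bounded number of vertices. Theorem 3 covers patterns of bounded weight and unbounded size.

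Bansal, Reichman, and Umboh [3] used separators that mix vertices and edges to approximate edge deletion to bounded treewidth, and our recursion has the same outline. We also use the cut-matching game of Khandekar, Rao, and Vazirani [16] with the entropy potential of [15]. Chekuri and Chuzhoy [10] used this game to find sparse subgraphs of large treewidth. Our argument that random paths cross follows Biswal, Lee, and Rao [6]; see also [18].

The dynamic program for Theorem 1 is in the style of Guillemot and Marx [14] and of twin-width algorithms [7], and its merge operations are those of top trees [5]. It needs a recent theorem of Mählmann et al. [19], which builds on [9]. Theorems 2 and 3 do not depend on that theorem.

## 2 Overview of our methods

### 2.1 Proof of Theorem 1

We first give the solution a short description. Remove a maximal family of disjoint cycles that are much lighter than the average cycle of the solution. The rest of the graph has large girth, so the short edges inside each part of a low-diameter partition form a forest. These forests, together with the removed cycles, yield a spanning tree that contains all but $O(k)$ edges of the solution.

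We then assemble this tree from single edges by merging *clusters*. The merges are chosen so that non-tree edges always link each cluster to a bounded number of others. Dynamic programming over connected sets of $O(k)$ clusters finds the solution. A counting theorem for pattern-avoiding permutations bounds the number of states by $2^{O(k)}$.

### 2.2 Proof of Theorems 2 and 3

For general planar minors, the graph need not look like a tree at any useful scale, so we argue differently. We build a tree decomposition from the top down. Each step splits the current graph by putting a few vertices into a bag and deleting a random set of edges. An edge is deleted with probability at most proportional to its weight. A light subgraph then survives each level with probability close to one, and there are $O(\log n)$ levels.

The difficulty is to show that such splits exist. By linear programming duality, the only obstruction is a flow that connects most pairs of vertices along light paths with low congestion. We must turn this flow into a light subgraph of large treewidth, and the loss must not depend on $n$. The cut-matching game on all vertices would lose a factor of $\log n$.

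We avoid this loss by using the excluded minor. Two random paths of the flow meet with constant probability, so a single light path is met by a constant fraction of the flow. We place a bounded number of terminals on this path and play the game only on them.

## 3 Preliminaries

**Graphs and weights.** We fix $h\ge4$ such that $H$ is a minor of $K_h$, and work with $K_h$-minor-free graphs on $n\ge2$ vertices. All hidden constants, including exponents of $n$, may depend on $h$. Running times suppress factors polynomial in the bit length of the weights. For a subgraph $J$, we write $w(J)$ for the total weight of its edges. For a function $y$ on vertices, $y(J)$ is its sum over $V(J)$. The *cycle rank* $\operatorname{rk}(J)$ is $|E(J)|-|V(J)|$ plus the number of components of $J$.

**Minor-free graphs.** We use three known results.

**Proposition 3.1** ([17, 12]). *There is $\beta=\beta(h)\ge1$ such that every $K_h$-minor-free graph with positive edge lengths has, for every $\Delta>0$, a random partition of its vertex set with the following properties.*

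1. *Any two vertices in the same part are at distance at most $\Delta$ in the graph.*
2. *For every vertex $v$ and every $\sigma\ge0$, the ball of radius $\sigma$ around $v$ fails to lie in one part with probability at most $\beta\sigma/\Delta$.*

*All outcomes, with their probabilities, can be listed in time $n^{O(h)}$.*

The last sentence holds because the construction has $O(h)$ rounds. Each round slices distance layerings at one uniformly random offset, and so has $O(n)$ distinct outcomes.

**Proposition 3.2** ([11]). *There is $c_1=c_1(h)$ such that, for every $j$, every $K_h$-minor-free graph of treewidth at least $c_1j$ has a $j\times j$ grid minor.*

**Proposition 3.3** ([24]). *There is $c_2=c_2(h)\ge2$ such that every $K_h$-minor-free graph of minimum degree at least three has a cycle with at most $c_2$ edges.*

**Logic.** $\mathrm{CMSO}_2$ allows quantification over vertices, edges, and sets of either, and can test cardinalities modulo constants.

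**Proposition 3.4** ([2, 8]). *Given a labelled graph with a tree decomposition of width $p$ and a $\mathrm{CMSO}_2$ formula $\psi(X_1,\dots,X_j)$, one can find a satisfying tuple that minimizes a given linear function of the weights of $X_1,\dots,X_j$ in time $f(p,|\psi|)\,n^{O(1)}$, for a computable $f$.*

**Orders and permutations.** We need only two facts about twin-width, both from [7]. Bounded twin-width is preserved by first-order interpretations and by taking induced substructures. The class of all permutations, viewed as sets with two linear orders, has unbounded twin-width.

**Proposition 3.5** ([19]). *Given a connected $K_h$-minor-free graph $G$ and a rooted spanning tree with ancestor order $\preceq$, one can compute in polynomial time a linear order $<$ on $V(G)$ such that the twin-width of $(G,\preceq,<)$ is bounded by a function of $h$.*

A 0/1 matrix *avoids* a permutation $\pi$ if no submatrix has ones in all positions where the matrix of $\pi$ has ones. Merging consecutive rows, or consecutive columns, by entrywise OR preserves avoidance.

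**Proposition 3.6** ([20]). *For every permutation $\pi$ there is $c$ such that every $N\times N$ matrix avoiding $\pi$ has at most $cN$ ones, and at most $c^N$ permutations of length $N$ avoid $\pi$.*

## 4 Single-exponential algorithm for Min-Sum Cycle Packing

In this section we prove Theorem 1. We treat the two versions together, and "disjoint" refers to the version being solved. A packing is identified with the union of its cycles. We may assume that $G$ is connected, since adding bridges creates neither cycles nor $K_h$ minors. The proof consists of two lemmas.

**Lemma 4.1.** *In polynomial time one can compute an integer $s=O(k)$ and a list of spanning trees of $G$ such that every optimal packing has at most $s$ edges outside some tree of the list.*

**Lemma 4.2.** *There is an algorithm that takes a spanning tree $T$ and an integer $s\ge1$, runs in time $2^{O(s)}n^{O(1)}$, and returns $k$ disjoint cycles or fails. If some packing $S$ of $k$ cycles has at most $s$ edges outside $T$, it returns a packing of weight at most $w(S)$.*

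*Proof of Theorem 1.* Apply Lemma 4.2 to every tree from Lemma 4.1 and keep the lightest packing found. For Shortest Cycle Packing, compare its weight with $k$ times the girth. ∎

### 4.1 Proof of Lemma 4.1: Finding the spanning tree

**Lemma 4.3.** *A $K_h$-minor-free graph $Y$ has at least $\operatorname{rk}(Y)/(4c_2)$ edge-disjoint cycles. If $Y$ has maximum degree at most four, they can be chosen vertex-disjoint.*

*Proof.* Suppose that the rank is positive. Delete vertices of degree at most one and suppress vertices of degree two, until a loop or a pair of parallel edges appears or the minimum degree is at least three. These operations preserve the rank and do not increase degrees.

By Proposition 3.3, the resulting multigraph has a cycle with at most $c_2$ edges. Deleting its edges lowers the rank by at most $c_2$. If the maximum degree is at most four, deleting its vertices lowers the rank by at most $4c_2$. Repeating this proves both claims. ∎

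*Proof of Lemma 4.1.* Let $S$ be an optimal packing. We try every power of two $W$ up to $2w(G)$, so we may assume that $w(S)\le W<2w(S)$.

Greedily choose a maximal family of vertex-disjoint cycles of weight at most $W/(2k)$, and let $D$ be their union. Any $k$ of them would weigh at most $W/2<w(S)$. Hence there are fewer than $k$ of them, and $w(D)<w(S)$. The graph $G_0=G-V(D)$ has girth greater than $W/(2k)$.

Apply Proposition 3.1 to $G_0$ with $\Delta=W/(6k)$. For each outcome, let $F$ be the set of edges of weight at most $\Delta$ with both ends in one part.

We claim that $F$ is a forest. Fix a part and a shortest-path tree of $G_0$ rooted at a vertex of that part. An edge of $F$ inside the part that is not in this tree would close a cycle of weight at most $3\Delta=W/(2k)$, which is impossible. So the edges of $F$ in each part lie in a tree.

Add to $F$ all but one edge of each cycle of $D$. Extend the resulting forest to a spanning tree $T$ of $G$ and put $T$ on the list. The edges of $S$ outside $T$ are of three kinds.

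1. *Edges of $G_0$.* An edge $e$ of $G_0$ is outside $F$ with probability at most $\beta w(e)/\Delta$. So for some outcome, $S$ has at most $\beta W/\Delta=6\beta k$ edges of this kind.
2. *Edges of $D$.* There are fewer than $k$ of these.
3. *Edges not in $D$ with an end in $V(D)$.* Let $Y=S\cup D$. Since $w(Y)<2w(S)$, the graph $Y$ does not have $2k$ disjoint cycles, as the lightest $k$ of them would beat $S$. In the vertex-disjoint version, $Y$ has maximum degree at most four. Thus $\operatorname{rk}(Y)\le8c_2k$ by Lemma 4.3. Every vertex of $Y$ has degree at least two, and every vertex of $D$ has two edges in $D$. So the number of edges of this kind is at most
$$\sum_{v\in V(Y)}(\deg_Y(v)-2)\le2\operatorname{rk}(Y)\le16c_2k.$$

We can therefore take $s=\lceil(6\beta+16c_2+1)k\rceil$. ∎

### 4.2 A hierarchy of clusters

Subdivide every edge of $G$ outside $T$ twice. Give its weight to the middle edge and weight zero to the two outer edges. Call the new vertices *ports*.

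The resulting graph $G^*$ is $K_h$-minor-free. It consists of a spanning tree $T^*$, in which every port is a leaf, and a perfect matching $M$ on the ports, formed by the middle edges. Root $T^*$ at a vertex of $G$. Any ordering of the children of each vertex determines a depth-first order of $T^*$. The *matrix of $M$* is the adjacency matrix of $M$ with the ports in this order. It is a permutation matrix.

**Lemma 4.4.** *There is a permutation $\pi$, depending only on $h$, such that the children can be ordered in polynomial time so that the matrix of $M$ avoids $\pi$.*

*Proof.* Apply Proposition 3.5 to $G^*$ and $T^*$, and order the children of each vertex by $<$. The depth-first order is first-order definable from $\preceq$ and $<$. So is $M$, since it consists of the edges whose ends are $\preceq$-incomparable.

The permutation given by the matrix of $M$ is the set of ports with two orders: the depth-first order of the ports, and that of their partners in $M$. It is therefore a first-order interpretation of $(G^*,\preceq,<)$. These permutations and all their patterns have twin-width bounded in terms of $h$. Hence some permutation $\pi$ never occurs as a pattern. ∎

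Fix this ordering, and let $c$ be the constant of Proposition 3.6 for $\pi$. We maintain a partition of $E(T^*)$ into *clusters*, which form the edges of an ordered rooted tree $T'$. Initially $T'=T^*$. Two kinds of *merge* are allowed.

- (a) Take two consecutive sibling edges of $T'$, one of which enters a leaf. Absorb that edge into the other one.
- (b) Take the two edges at a non-root node of $T'$ with exactly one child. Replace them by a single edge.

The new cluster is the union of the two old ones. The non-leaf nodes of $T'$ are vertices of $T^*$, and we call them *joints*.

Both merges preserve the following description. A cluster contains at most two joints, the upper and possibly the lower end of its edge in $T'$. It consists of the branches of $T^*$ at its upper joint that lead to a consecutive range of children, minus all edges below its lower joint, if it has one. A vertex that is not a joint lies in exactly one cluster. In particular, each port lies in exactly one cluster, and the ports of a cluster form at most two intervals of the depth-first order.

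The *cluster graph* has the clusters as vertices. Two distinct clusters are adjacent if an edge of $M$ joins them.

**Lemma 4.5.** *In polynomial time one can find a sequence of merges that ends with one cluster and keeps the maximum degree of the cluster graph at most $d_0=\max\{1,32c\}$.*

*Proof.* Initially all degrees are at most one. A merge does not increase the degree of any other cluster. So it suffices to find, whenever there are $N\ge2$ clusters, a mergeable pair whose degrees sum to at most $32c$.

The clusters divide the ports into at most $2N$ intervals. Merge the rows and the columns of the matrix of $M$ within each interval. The result avoids $\pi$, so it has at most $2cN$ ones. The degrees in the cluster graph therefore sum to at most $2cN$.

The tree $T'$ has more leaves than nodes with two or more children. So at least $N/2$ of its edges enter a leaf or a node with one child. Each such edge belongs to a mergeable pair, which gives at least $N/4$ pairs. Every edge belongs to at most four pairs. Hence the average degree sum of a mergeable pair is at most $4\cdot2cN/(N/4)=32c$. ∎

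### 4.3 Proof of Lemma 4.2: Dynamic programming

**Fragments.** For a set $\mathcal K$ of current clusters, let $\partial\mathcal K$ be the set of joints in these clusters. A *$\mathcal K$-fragment* is a set $Y$ of edges of $G^*$ such that:

- $Y$ consists of edges of clusters in $\mathcal K$ and at most $s$ edges of $M$, each with both ends in clusters of $\mathcal K$;
- no vertex outside $\partial\mathcal K$ has degree exactly one in $Y$.

We regard $Y$ as a graph that includes all vertices of $\partial\mathcal K$. Two $\mathcal K$-fragments are *equivalent* if they use the same number of edges of $M$ and are homeomorphic by a map that fixes each vertex of $\partial\mathcal K$. Fragments over disjoint sets of clusters meet only in joints. Hence replacing one of them by an equivalent fragment changes their union into an equivalent one.

**Codes.** Given a $\mathcal K$-fragment $Y$, mark the vertices of $\partial\mathcal K$ and the ports used by $Y$. Let $T_Y$ be the ordered tree that $T^*$ induces on the marked vertices and their lowest common ancestors. Each edge of $T_Y$ stands for a path of $T^*$.

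Every leaf of the forest $Y\cap T^*$ is marked, so this forest is a union of such paths. The *code* of $Y$ records:

- the shape of $T_Y$;
- which of its nodes are joints and which are ports;
- which of its edges stand for paths in $Y$;
- the matching that $Y\cap M$ forms on its ports.

The depth-first order tells us which joint is which. Thus fragments with the same code are equivalent.

If $|\mathcal K|\le s+2$, then $T_Y$ has $O(s)$ nodes, so there are $2^{O(s)}$ choices for the shape and the labels. The matching is a permutation of length at most $2s$ that avoids $\pi$. By Proposition 3.6, there are $2^{O(s)}$ codes in total.

**Tables.** A list of $\mathcal K$-fragments is *complete* if, for every $\mathcal K$-fragment, it contains an equivalent fragment of no larger weight. Keeping only a lightest fragment of each code preserves completeness. We prune all lists in this way.

Along the sequence of Lemma 4.5, we maintain a complete list for every set of at most $s+1$ clusters that is connected in the cluster graph. Initially such a set consists of at most two edges, and we list all its fragments.

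Consider a merge of $P$ and $P'$. Sets that do not contain the new cluster keep their lists. There are at most $d_0^{O(s)}$ relevant sets $\mathcal K$ that contain it. For each of them, let $\mathcal K'$ be obtained by replacing the new cluster with $P$ and $P'$.

We compute a list for every nonempty $\mathcal A\subseteq\mathcal K'$, in order of increasing size. If $\mathcal A$ is connected and $|\mathcal A|\le s+1$, we already have one. Otherwise we try every partition of $\mathcal A$ into nonempty sets $\mathcal A_1,\mathcal A_2$. We list every union of a listed $\mathcal A_1$-fragment and a listed $\mathcal A_2$-fragment that has at most $s$ edges of $M$.

This list is complete. Indeed, let $Y$ be an $\mathcal A$-fragment. As $\mathcal A$ is disconnected or has more than $s+1$ clusters, the edges of $Y\cap M$ do not connect all its clusters. So for some partition, $Y$ splits into an $\mathcal A_1$-fragment and an $\mathcal A_2$-fragment. Each can be replaced by an equivalent listed fragment of no larger weight.

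Finally, the $\mathcal K$-fragments are exactly the $\mathcal K'$-fragments in which the joint removed by the merge, if there is one, does not have degree one. Equivalence over $\mathcal K'$ preserves this condition and implies equivalence over $\mathcal K$. So filtering the list of $\mathcal K'$ gives a complete list for $\mathcal K$. The whole update takes time $2^{O(s)}n^{O(1)}$.

**Reading off the answer.** When one cluster remains, the subdivided copy of $S$ is a fragment. Hence the final list contains a fragment of weight at most $w(S)$ that has $k$ disjoint cycles. Every listed fragment is a subdivision of a multigraph with $O(s)$ edges. We can therefore search it for $k$ disjoint cycles in time $2^{O(s)}n^{O(1)}$, by dynamic programming over edge subsets. We return the lightest packing found. This proves Lemma 4.2 and completes the proof of Theorem 1. ∎

## 5 FPT algorithm for Lightest Unavoidable Subgraph

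We first derive the algorithmic results from Theorem 3. We then reduce Theorem 3 to a separator lemma, which is proved last.

### 5.1 Proof of Theorem 2 and Corollary 1.2

*Proof of Theorem 2.* For every power of two $W$ between $1$ and $2w(G)+1$, run the algorithm of Theorem 3 independently $n$ times. In each output, find a lightest subgraph satisfying $\varphi$ by Proposition 3.4. Return the lightest subgraph found.

Let $S$ be an optimal solution. If $S$ has no edges, it lies in every output. Otherwise consider the value of $W$ with $w(S)\le W<2w(S)$. A subgraph with a $g\times g$ grid minor contains a subgraph satisfying $\varphi$, so it weighs at least $w(S)>W/2$. Theorem 3 applies, and some output contains $S$ with probability at least $1-(1-1/n)^n>1/2$. ∎

*Proof of Corollary 1.2.* Let $W$ be $k$ times the girth and let $g=2\lceil\sqrt k\rceil$. A subgraph with a $g\times g$ grid minor has $k$ disjoint cycles, so it weighs at least $W$. The union of any $k$ shortest cycles weighs at most $W$. Hence, with probability at least $1/2$, an optimal solution lies in one of $n$ samples from Theorem 3.

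Label each edge $e$ with $\min\{w(e),d+1\}$. The diversity constraint is then expressed by a formula that depends only on $k$ and $d$. In each sample, use Proposition 3.4 to find distinct, pairwise diverse cycles $C_1,\dots,C_k$ that minimize
$$(w(G)+1)\sum_i w(C_i)-w\Big(\bigcup_iC_i\Big).$$
If the sample contains a solution, the minimizer consists of shortest cycles and has maximum coverage among the solutions in the sample. Without the diversity constraint, the formula depends only on $k$. ∎

### 5.2 Proof of Theorem 3

**Parameters.** Set
$$q=\frac1{3h^4},\qquad \delta=\frac{q^2}{300},\qquad \gamma=\frac\delta4,\qquad \kappa=\frac{16\beta}{\delta},\qquad \lambda=\frac{10\kappa W}{\gamma}.$$
The first four depend only on $h$, and $\lambda=O(W)$. For a positive multiple $r$ of $60$, let
$$t=\frac r{60},\qquad L=\lfloor480\ln r\rfloor+1,\qquad \tau=\frac{t}{8L}.$$
We choose $r$ so that the hypothesis of Theorem 3 implies the following property.

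> $(\star)$ Every subgraph of $G$ of weight at most $Lr\lambda$ has treewidth at most $\tau-1$.

Let $j=\lfloor(\tau-1)/(c_1g)\rfloor$. By Proposition 3.2, a subgraph of treewidth greater than $\tau-1$ has a $jg\times jg$ grid minor. It then has $j^2$ disjoint subgraphs with a $g\times g$ grid minor, so it weighs at least $j^2W/2$. It thus suffices that $j\ge1$ and $j^2W/2>Lr\lambda$. Both conditions hold once $r/\log^3r$ exceeds a large enough multiple of $g^2$. We fix such an $r=O(g^2\log^3g)$.

**Lemma 5.1.** *There is a randomized polynomial-time algorithm that takes a subgraph $J$ of $G$ and a probability distribution $\mu$ on $V(J)$. It either correctly reports that $(\star)$ fails, or returns $Z\subseteq V(J)$ and $X\subseteq E(J)$ such that:*

1. *$|Z|\le\kappa r$;*
2. *every component $K$ of $J-X-Z$ has $\mu(K)\le1-\gamma$;*
3. *every edge $e$ belongs to $X$ with probability at most $\kappa w(e)/\lambda$.*

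*Proof of Theorem 3.* We use a recursive procedure on pairs $(J,R)$, where $J$ is a subgraph of $G$ and $R\subseteq V(J)$. The initial call is $(G,\emptyset)$, at depth zero.

If $V(J)=R$, create the bag $R$ and stop. Otherwise apply Lemma 5.1. At even depth, $\mu$ is uniform on $V(J)\setminus R$. At odd depth, $\mu$ is uniform on $R$, or on $V(J)$ if $R$ is empty. Delete the edges of $X$ and create the bag $R\cup Z$. For every component $K$ of $J-X-Z$, recurse on $(J_K,R_K)$, where

- $J_K$ has vertex set $K\cup Z$ and all edges of $J-X$ with an end in $K$;
- $R_K=(R\cap K)\cup Z$.

The output $G'$ is $G$ without the deleted edges. If some call reports that $(\star)$ fails, we output the edgeless spanning subgraph instead.

**The decomposition.** Every edge of $J-X$ lies inside $Z$ or in exactly one graph $J_K$. Different graphs $J_K$ share only vertices of $Z$, and $R_K=V(J_K)\cap(R\cup Z)$. By induction, the bags created by a call $(J,R)$ and its descendants form a tree decomposition of $J\cap G'$ whose root bag contains $R$.

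Over two consecutive levels, starting at even depth, $|R|$ changes to at most $(1-\gamma)(|R|+\kappa r)+\kappa r$. So $|R|\le2\kappa r/\gamma$ at every even depth. Every bag has size at most $2\kappa r/\gamma+2\kappa r=O(g^2\log^3g)$.

**Running time.** The size of $V(J)\setminus R$ never increases, and it shrinks by a factor of $1-\gamma$ at every even depth. Hence Lemma 5.1 is applied on at most $2\ln n/\gamma+2\le5\ln n/\gamma$ levels. The sets $V(J)\setminus R$ on one level are disjoint, and each call has at most $n$ children. So the number of calls is polynomial.

**Success probability.** Assume the hypothesis of the theorem, so that $(\star)$ holds, and let $w(S)\le W$. The graphs on one level are edge-disjoint. Whatever happened on earlier levels, the probability that this level deletes an edge of $S$ is at most $\kappa W/\lambda=\gamma/10$. Therefore
$$\Pr[S\subseteq G']\ge(1-\gamma/10)^{5\ln n/\gamma}\ge e^{-\ln n}=1/n.$$
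This proves Theorem 3, given Lemma 5.1. ∎

### 5.3 Proof of Lemma 5.1: Finding the separators

We begin with a set of exactly $r$ terminals.

**Lemma 5.2.** *Assume $(\star)$, and let $R\subseteq V(G)$ with $|R|=r$. There are a partition $(A,B)$ of $R$ with $|A|,|B|\ge r/3$ and a function $y\colon V(G)\to\mathbb R_{\ge0}$ with $y(G)\le t$ such that every $A$–$B$ path $P$ with $w(P)\le5\lambda$ has $y(P)\ge1/2$.*

*Proof.* Call a partition $(A,B)$ of $R$ *balanced* if $|A|,|B|\ge r/3$. A *light linkage* for it is a set of $t$ vertex-disjoint $A$–$B$ paths, each of weight at most $10\lambda$. We first show that some balanced partition has no light linkage.

Suppose that all of them have one. We choose $L$ light linkages, one per round, and maintain a probability distribution $p_u$ on $R$ for each $u\in R$. Initially $p_u$ is concentrated on $u$. When a linkage is chosen, for each of its paths, with ends $a$ and $b$, we replace both $p_a$ and $p_b$ by their average. The matrix with rows $p_u$ stays doubly stochastic. The sum of the entropies of the $p_u$ starts at zero and never exceeds $r\ln r$.

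At the start of a round, let $J$ be the union of $R$ and the linkages chosen so far. Then $w(J)\le10Lt\lambda\le Lr\lambda$, so $J$ has treewidth at most $\tau-1$. Hence there is a set $Z$ of at most $\tau$ vertices such that every component of $J-Z$ has at most $r/2$ vertices of $R$.

The components of $J-Z$ and the single vertices of $R\cap Z$ divide $R$ into groups of size at most $r/2$. These groups can be combined into a balanced partition $(A,B)$. Every $A$–$B$ path in $J$ meets $Z$. So each earlier linkage has at most $\tau$ paths with one end in $A$ and the other in $B$.

Only these paths can have changed $\sum_{a\in A}p_a(B)$, each by at most $1/2$. Since the matrix is doubly stochastic,
$$\sum_{b\in B}p_b(A)=\sum_{a\in A}p_a(B)\le\frac{L\tau}2=\frac t{16}.$$
Thus at most $t/4$ vertices $a\in A$ have $p_a(B)>1/4$, and at most $t/4$ vertices $b\in B$ have $p_b(A)>1/4$.

In this round we choose a light linkage for $(A,B)$. At least $t/2$ of its paths have ends $a,b$ with $p_a(A)\ge3/4$ and $p_b(A)\le1/4$. For such a path, $p_a$ and $p_b$ are each at total variation distance at least $1/4$ from their average $\bar p$. By Pinsker's inequality, averaging them raises the total entropy by
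$$D(p_a\,\|\,\bar p)+D(p_b\,\|\,\bar p)\ge2\cdot2\cdot(1/4)^2=1/4,$$
where $D$ is relative entropy. Averaging never lowers the total entropy. So each round gains at least $t/8=r/480$, and after $L$ rounds the total exceeds $r\ln r$. This is a contradiction.

Now fix a balanced partition $(A,B)$ with no light linkage. Consider the linear program that maximizes $\sum_Px_P\,(1-w(P)/(10\lambda))$ over fractional packings $x$ of $A$–$B$ paths, where every vertex has capacity one. This is a minimum-cost flow problem, so it has an integral optimum. That optimum has fewer than $t$ paths of positive value, so the optimal value is less than $t$. By duality, there is $y\ge0$ with $y(G)\le t$ and $y(P)\ge1-w(P)/(10\lambda)$ for every $A$–$B$ path $P$. The lemma follows. ∎

We next pass from $r$ terminals to an arbitrary distribution. Fix $J$ and $\mu$ as in Lemma 5.1. For $y\colon V(J)\to\mathbb R_{\ge0}$, let $\operatorname{dist}_y(u,v)$ be the minimum of $y(P)+w(P)/\lambda$ over all $u$–$v$ paths $P$ in $J$. Define
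$$\Phi(y)=\mathbb E\big[\min\{1,\operatorname{dist}_y(u,v)\}\big],$$
where $u$ and $v$ are drawn independently from $\mu$.

**Lemma 5.3.** *Assume $(\star)$. There is $y\ge0$ with $y(J)=r$ and $\Phi(y)\ge\delta$.*

*Proof.* Suppose not. We obtain a random path of low congestion and use it to contradict Lemma 5.2.

**A random route.** Consider the following zero-sum game. One player chooses $y\ge0$ with $y(J)=r$. The other assigns to each ordered pair $(u,v)$ either a $u$–$v$ path $P$ in $J$ of weight at most $\lambda$, at cost $y(P)+w(P)/\lambda$, or the symbol $\bot$, at cost $1$. The payoff is the expected cost of a pair drawn from $\mu\times\mu$.

The best response to $y$ has payoff $\Phi(y)<\delta$. By the minimax theorem, the second player has a mixed strategy with payoff less than $\delta$ against every $y$. This strategy gives a random *route* for each pair. Let $\mathbf P$ be the route of a random pair, and regard $\bot$ as having no vertices. Taking $y$ concentrated on one vertex gives
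$$\Pr[\mathbf P=\bot]<\delta\qquad\text{and}\qquad\Pr[x\in\mathbf P]<\delta/r\quad\text{for every }x\in V(J).\tag{1}$$

**Two routes meet with constant probability.** Let $p$ be the probability that two independent copies of $\mathbf P$ share a vertex. Let $\Gamma$ be obtained from $K_h$ by subdividing every edge twice. It has fewer than $3h^2/2$ edges. Map its vertices independently to $\mu$-random vertices of $J$. Orient its edges arbitrarily, and route the image of each edge using fresh randomness.

Suppose that no edge receives $\bot$, and that any two edges without a common end receive disjoint paths. For each original vertex $i$ of $K_h$, let $B_i$ be the union of the paths of the edges at $i$. The graphs $B_i$ are connected and pairwise disjoint. The path of the middle edge between $i$ and $i'$ meets $B_i$ and $B_{i'}$. It avoids all other graphs $B_{i''}$ and the paths of all other middle edges. This gives a $K_h$ minor, which is impossible.

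Edges without a common end receive independent copies of $\mathbf P$. The union bound therefore gives $1\le\frac32h^2\delta+\frac98h^4p$, and so $p\ge q$. Consequently there is a fixed path $P_0$ in $J$, of weight at most $\lambda$, that $\mathbf P$ meets with probability at least $q$.

**Choosing the terminals.** For $x\in V(P_0)$, let $\nu(x)$ be the probability that $x$ is the first vertex of $\mathbf P$ on $P_0$. These numbers sum to at least $q$. By (1), each is less than $\delta/r\le q/(2r)$.

Walking along $P_0$, we can therefore cut off $r$ disjoint subpaths, each of $\nu$-mass at least $q/(2r)$ and less than $q/r$. Call them *segments*. Let $R$ contain one vertex from each segment, and apply Lemma 5.2 to obtain $A$, $B$, and a function $z$ with $z(G)\le t$.

Call a segment *good* if its $z$-value is less than $1/10$. At most $10t=r/6$ segments are not good. So at least $r/6$ good segments contain a vertex of $A$, and their total $\nu$-mass is at least $q/12$. The same holds for $B$.

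**The contradiction.** Draw $u,v,u',v'$ independently from $\mu$. Let $\mathbf P_1,\mathbf P_2,\mathbf P_3$ be routes for $(u,v)$, $(u',v')$, and $(u,u')$, each drawn with fresh randomness. Each is distributed as $\mathbf P$, and the first two are independent.

With probability at least $q^2/144$, the path $\mathbf P_1$ first meets $P_0$ in a good segment of $A$, and $\mathbf P_2$ first meets $P_0$ in a good segment of $B$. By (1) and Markov's inequality,
$$\Pr[z(\mathbf P_i)\ge1/10]\le10t\delta/r=\delta/6\qquad(i=1,2,3).$$
Also $\Pr[\mathbf P_3=\bot]<\delta$. These four bad events have total probability less than $3\delta/2=q^2/200<q^2/144$.

So in some outcome, the two good segments and the three routes form a connected subgraph that meets both $A$ and $B$. Each of these five paths has weight at most $\lambda$ and $z$-value less than $1/10$. Their union contains an $A$–$B$ path of weight at most $5\lambda$ and $z$-value less than $1/2$. This contradicts the choice of $z$. ∎

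*Proof of Lemma 5.1.* Maximize $\Phi(y)$ subject to $y\ge0$ and $y(J)=r$. This is a linear program of polynomial size, with the usual distance variable for each pair of vertices. If the maximum is less than $\delta$, then $(\star)$ fails by Lemma 5.3, and we report this. Otherwise let $y$ be a maximizer.

Give every edge $uv$ of $J$ the length
$$\ell(uv)=\frac{w(uv)}\lambda+\frac{y(u)+y(v)}2.$$
Apply Proposition 3.1 to these lengths with $\Delta=\delta/4$. Put a vertex $v$ into $Z$ if $y(v)\ge\Delta$, or if the ball of radius $2y(v)$ around $v$ does not lie in one part. Let $X$ consist of the edges that join different parts and have no end in $Z$.

**The size of $Z$.** Each vertex $v$ belongs to $Z$ with probability at most $2\beta y(v)/\Delta$. Hence $\mathbb E|Z|\le8\beta r/\delta=\kappa r/2$.

**The edges of $X$.** Consider an edge $uv$ with $y(u)\ge y(v)$. If $uv\in X$, then $u\notin Z$ and $v$ lies in another part, so
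$$2y(u)<\ell(uv)\le w(uv)/\lambda+y(u).$$
It follows that $\ell(uv)<2w(uv)/\lambda$. So the ball of radius $2w(uv)/\lambda$ around $u$ does not lie in one part. Therefore
$$\Pr[uv\in X]\le\frac{2\beta w(uv)}{\lambda\Delta}=\frac{\kappa w(uv)}{2\lambda}.$$

We list the outcomes of the partition and sample one conditioned on $|Z|\le\kappa r$. This event has probability at least $1/2$, so conditioning at most doubles the last bound. This gives properties 1 and 3.

**Balance.** A component $K$ of $J-X-Z$ lies in one part. For $u,v\in K$, the value $\operatorname{dist}_y(u,v)$ equals their $\ell$-distance plus $(y(u)+y(v))/2$. It is thus at most $2\Delta=\delta/2$. Hence
$$\delta\le\Phi(y)\le\delta/2+1-\mu(K)^2,$$
and $\mu(K)\le\sqrt{1-\delta/2}\le1-\gamma$. This is property 2. ∎

This completes the proofs of Theorem 3, Theorem 2, and Corollary 1.2.

## 6 Conclusion and Open Questions

We showed that packing short cycles is solvable in single-exponential time on every class that excludes a minor. We also showed that, on these classes, a lightest subgraph with any unavoidable CMSO property can be found in randomized FPT time. We leave the following questions open.

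**Derandomization.** Trying all outcomes in the proof of Theorem 3 gives a family of $n^{O(\log n)}$ subgraphs that covers every light subgraph. Can a family of polynomial size be computed deterministically? This would derandomize Theorem 2.

**Subexponential algorithms and kernels.** Can the running time in Theorem 1 be improved to $2^{o(k)}n^{O(1)}$ for every $H$? Does Shortest Cycle Packing have a polynomial kernel on $H$-minor-free graphs?

**Diversity.** Corollary 1.2 uses $d$ as a parameter, while the planar algorithm of [1] does not. Our proof reduces the case of unbounded $d$ to graphs of treewidth $O(k\log^3k)$, but we do not know its complexity there.

**Non-planar minors.** Is the lightest minor problem FPT on $H$-minor-free graphs when the pattern $Q$ is not planar? In that case an optimal solution can be much heavier than the lightest large grid, and Theorem 3 does not apply.
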